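\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hyp}{\mathsf{H}^3}
\newcommand{\del}{\partial}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Hodge theory and non-formality of HKT manifolds]{HKT manifolds beyond $\SL(n,\HH)$: Hodge theory and non-formality}
\author{Claude}
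\date{Autonomous unpublished manuscript}

\begin{abstract}
Gentili and Tardini proved that on a compact balanced HKT manifold one space of harmonic $(p,0)$-forms computes the quaternionic Dolbeault, Bott-Chern and Aeppli cohomologies, and that $(A^{\bullet,0},\del)$ is formal on compact HKT $\SL(n,\HH)$-manifolds. We extend the first result to all compact HKT manifolds and all bidegrees, by means of a canonical finite-dimensional complex with the Hard Lefschetz property. We then show that the second result has no such extension. From hyperbolic $3$-orbifolds we build compact HKT manifolds whose algebras $(A^{\bullet,0},\del)$ realize, up to any given degree, the de Rham algebra of $Y\times S^1$ for every closed oriented $3$-manifold $Y$, as well as the $1$-minimal model of $\Xi\times\Z^3$ for every finitely presented group $\Xi$. In particular, non-trivial $\del$-Massey products occur on compact HKT manifolds of every real dimension $4n\geq16$.
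\end{abstract}
\maketitle

\section{Introduction}

Let $(M,I,J,K)$ be a connected \emph{hypercomplex manifold} of real dimension $4n$, and write $A^{p,q}(M)$ for its forms of type $(p,q)$ with respect to $I$. Hyperhermitian metrics $g$ on $M$ correspond to q-positive forms $\Omega\in A^{2,0}(M)$, and $g$ is \emph{HKT} when $\del\Omega=0$. One calls $M$ an \emph{$\SL(n,\HH)$-manifold} when the holonomy of its Obata connection lies in $\SL(n,\HH)$. Equivalently, $\Theta=m\,\Omega^n$ is holomorphic for some function $m>0$. An HKT metric is \emph{balanced} exactly when one can take $m=1$.

The operators $\del$ and $\del_J:=J^{-1}\bar\del J$ are anticommuting differentials on $A^{\bullet,q}(M)$. Any complex with two such differentials has four cohomologies:
\[
H_\del=\frac{\Ker\del}{\im\del}\,,\quad H_{\del_J}=\frac{\Ker\del_J}{\im\del_J}\,,\quad
H_{\mathrm{BC}}=\frac{\Ker\del\cap\Ker\del_J}{\im\del\del_J}\,,\quad H_{\mathrm{A}}=\frac{\Ker\del\del_J}{\im\del+\im\del_J}\,.
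\]
We denote their dimensions by $h^{p,q}_\sharp$, and we follow the conventions of \cite{GT}.

In \cite{V} Verbitsky showed that the K\"ahler superalgebra acts on the $(p,0)$-forms of an HKT manifold, and he developed Hodge theory for forms with values in a square root of the canonical bundle. From this Grantcharov, Lejmi and Verbitsky \cite[Theorem 6]{GLV} deduced the $\del\del_J$-lemma on compact HKT $\SL(n,\HH)$-manifolds. Gentili and Tardini \cite[Theorem 1.1]{GT} proved that the four spaces of harmonic $(p,0)$-forms coincide on a compact balanced HKT manifold. They also proved that the $\del\del_J$-lemma forces the differential graded algebra (DGA) $(A^{\bullet,0}(M),\del)$ to be formal \cite[Theorem 1.2]{GT}; for nilmanifolds see also \cite{SV}. Later Fusi and Gentili \cite{FG} showed that a compact HKT manifold satisfies the $\del\del_J$-lemma \emph{only} if it is $\SL(n,\HH)$. So neither theorem of \cite{GT} applies to the remaining compact HKT manifolds, such as Hopf manifolds and Joyce's homogeneous examples. The purpose of this paper is to treat the general case.

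\medskip
We begin with Hodge theory. Let $L=\Omega\wedge-$ and let $\Lambda$ be the dual Lefschetz operator. Using graded brackets, set
\[
\square:=[\del,[\Lambda,\del_J]]\,,\qquad \cK^{p,q}:=\bigcup_{N\geq1}\Ker\big(\square^N\vert_{A^{p,q}(M)}\big)\,.
\]
The operator $\square$ need not be self-adjoint.

\begin{theorem}[Theorems \ref{thm:model}, \ref{thm:SL}]\label{main:hodge}
Let $(M,I,J,K,\Omega)$ be any compact HKT manifold.
\begin{enumerate}
\item For every $q$, the space $\cK^{\bullet,q}$ is finite-dimensional and is preserved by $\del,\del_J,L,\Lambda$. The map $L^{n-p}\colon\cK^{p,q}\to\cK^{2n-p,q}$ is an isomorphism for $p\le n$.
\item The inclusion $\cK^{\bullet,q}\subset A^{\bullet,q}(M)$ induces isomorphisms on $H_\del$, $H_{\del_J}$, $H_{\mathrm{BC}}$ and $H_{\mathrm A}$.
\item The differentials vanish on $\cK^{\bullet,0}$ if and only if $\dim\cK^{1,0}=h^{1,0}_\del$, if and only if $M$ is $\SL(n,\HH)$. In this case
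\[
\cK^{p,0}=\mathcal H^{p,0}_\del=\mathcal H^{p,0}_{\del_J}=\mathcal H^{p,0}_{\mathrm{BC}}=\mathcal H^{p,0}_{\mathrm A}\,,
\]
where harmonic forms are taken with respect to $g$ and the volume form $\Omega^n\wedge\bar\Theta$.
\end{enumerate}
\end{theorem}

For a balanced metric $\Theta=\Omega^n$, and (3) gives \cite[Theorem 1.1]{GT}. For $q=0$ the commutation relations that we use are Verbitsky's. The $\SL(n,\HH)$ case is essentially contained in \cite{V,GLV}, and the criterion in (3) refines that of \cite{FG}. The new point is that (1) and (2) need no assumption on the holonomy or on the bidegree.

\medskip
For formality the situation is the opposite, and this is our main contribution. Call a morphism of DGAs an \emph{$r$-quasi-isomorphism} if it is bijective on $H^p$ for $p\leq r$ and injective on $H^{r+1}$. All DGAs are over $\C$.

\begin{theorem}[Theorem \ref{thm:cohomology}, Corollaries \ref{cor:3mfd}, \ref{cor:groups}]\label{main:real}
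\leavevmode
\begin{enumerate}
\item Let $Y$ be a closed connected oriented $3$-manifold and let $d\geq2$. There are a compact HKT manifold $M$ of real dimension $8d$, a DGA $\mathcal A$ equivalent to the de Rham algebra of $Y\times S^1$, and a $(2d-3)$-quasi-isomorphism $\mathcal A\to(A^{\bullet,0}(M),\del)$.
\item Let $\Xi$ be a finitely presented group. There is a compact HKT manifold $M$ of real dimension $32$ such that $(A^{\bullet,0}(M),\del)$ has the same $1$-minimal model as $\Xi\times\Z^3$.
\end{enumerate}
In both cases the Obata connection of $M$ is flat.
\end{theorem}

On a compact HKT $\SL(n,\HH)$-manifold, formality implies that the Lie algebra dual to the $1$-minimal model is quadratically presented. By (2), on general compact HKT manifolds the complex Malcev Lie algebra of every finitely presented group occurs, up to an abelian summand.

\begin{cor}[Corollary \ref{cor:massey}]\label{main:massey}
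For every $n\geq4$ there is a compact HKT manifold of real dimension $4n$ with a non-trivial triple $\del$-Massey product. In particular $(A^{\bullet,0}(M),\del)$ need not be formal on a compact HKT manifold.
\end{cor}

Hence the obstruction of \cite[Corollary 1.3]{GT} really needs the triviality of the canonical bundle. Combining the two theorems, we also compute all four cohomologies of our examples in low degrees (Proposition \ref{prop:numbers}).

\medskip
The paper is arranged as follows. Section \ref{Sec:Lef} contains the algebra behind Theorem \ref{main:hodge}, which is proved in Section \ref{Sec:Hodge}. In Section \ref{Sec:constr} we construct the new HKT manifolds. In Section \ref{Sec:form} we compute their cohomology and prove Theorem \ref{main:real} and Corollary \ref{main:massey}.

\section{Lefschetz spaces with two differentials}\label{Sec:Lef}

Let $(A=\bigoplus_{p=0}^{2n}A^p,L)$ be a Lefschetz space in the sense of \cite{TW}: $L$ has degree $2$, and $L^{n-p}\colon A^p\to A^{2n-p}$ is bijective for $p\leq n$. Let $\Lambda$ be the operator of degree $-2$ with $[L,\Lambda]=p-n$ on $A^p$. Suppose that $\del,\del_J$ are anticommuting differentials of degree $1$ which commute with $L$, and put
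\[
\delta:=[\Lambda,\del_J]\,,\qquad\delta_J:=[\del,\Lambda]\,,\qquad\square:=[\del,\delta]\,.
\]
The next statement is an abstract form of the relations in \cite[Section 7]{V}.

\begin{lemma}\label{lem:rel}
We have $[\del,\delta_J]=[\del_J,\delta]=0$ and $\square=[\del_J,\delta_J]$. Moreover $\square$ commutes with $\del,\del_J,\delta,\delta_J,L,\Lambda$.
\end{lemma}
\begin{proof}
For $D$ in the span of $\del,\del_J$ write $D'=[\Lambda,D]$. For the adjoint action of the $\mathfrak{sl}_2$ generated by $L$ and $\Lambda$, the operator $D$ is a highest weight vector of weight $1$, and $\mathrm{ad}\,\Lambda$ is nilpotent. Thus $[L,D']=D$ and $[\Lambda,D']=0$. Applying $\mathrm{ad}\,\Lambda$ once and twice to $[D_1,D_2]=0$ gives
\[
[D_1',D_2]+[D_1,D_2']=0\,,\qquad[D_1',D_2']=0\,.
\]
Since $\delta=\del_J'$ and $\delta_J=-\del'$, we get the first assertions together with $\delta^2=\delta_J^2=0$. The bracket of two odd operators of square zero commutes with both of them, so $\square$ commutes with $\del,\delta,\del_J,\delta_J$. Finally $[L,\square]=[\del,\del_J]=0$ and $[\Lambda,\square]=[\del',\del_J']=0$.
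\end{proof}

\begin{prop}\label{prop:fitting}
Assume that, for some $N$, we have $A=\cK\oplus\cR$ with $\cK=\Ker\square^N$ and $\cR=\im\square^N$, and that $\square$ is bijective on $\cR$. Then both summands are preserved by the operators of Lemma \ref{lem:rel}, both are Lefschetz spaces, and the inclusion $\cK\subset A$ induces isomorphisms on $H_\del,H_{\del_J},H_{\mathrm{BC}},H_{\mathrm A}$.
\end{prop}
\begin{proof}
Operators commuting with $\square$ preserve $\cK$ and $\cR$. In particular $L^{n-p}$ is bijective on each summand. It remains to see that the four cohomologies of $\cR$ vanish. As $\square$ acts bijectively on them, it suffices to show that $\square^2$ acts as zero.

For $H_\del$ and $H_{\del_J}$ this follows from $\square=[\del,\delta]=[\del_J,\delta_J]$. If $\del\alpha=\del_J\alpha=0$, then
\[
\square^2\alpha=\del\delta\del_J\delta_J\alpha=-\del\del_J\delta\delta_J\alpha\,.
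\]
If $\del\del_J\alpha=0$, then modulo $\im\del$ we have
\[
\square^2\alpha\equiv\delta\del\del_J\delta_J\alpha+\delta\del\delta_J\del_J\alpha=\del_J\delta\del\delta_J\alpha-\delta\delta_J\del\del_J\alpha\in\im\del_J\,.\qedhere
\]
\end{proof}

\section{Hodge theory on arbitrary HKT manifolds}\label{Sec:Hodge}

Let $(M,I,J,K,\Omega)$ be a compact HKT manifold. Since $\del\Omega=\del_J\Omega=0$, Section \ref{Sec:Lef} applies to $A^{\bullet,q}(M)$ for every $q$. Here $L$ and $\Lambda$ act on the first factor of $\Lambda^{p,0}\otimes\Lambda^{0,q}$. For a function $m>0$ put $\Theta=m\,\Omega^n$ and
\[
(\alpha,\beta)_\Theta:=\int_Mg(\alpha,\beta)\,\frac{\Omega^n}{n!}\wedge\bar\Theta\,,\qquad\alpha,\beta\in A^{p,0}(M)\,.
\]

\begin{lemma}\label{lem:adjoint}
On $A^{\bullet,0}(M)$ the adjoints of $\del$ and $\del_J$ for $(\cdot,\cdot)_\Theta$ are $\delta$ and $\delta_J$, up to terms of order zero. These terms vanish if $\Theta$ is holomorphic. Moreover $\square$ is a real operator on functions.
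\end{lemma}
\begin{proof}
Let $\cJ\alpha=J\bar\alpha$. This antiunitary operator commutes with $L$ and $\Lambda$, and it satisfies $\cJ^2=(-1)^p$, $\cJ^{-1}\del\cJ=\del_J$ and $\cJ^{-1}\del_J\cJ=-\del$. Let $*_L$ be the Lefschetz star operator and $*=\cJ*_L$. We use two algebraic identities on $(p,0)$-forms (\cite[Theorem A]{TW}, \cite[Sections 2 and 3.2]{GT}):
\[
[\del_J,\Lambda]=(-1)^{p+1}*_L\del_J*_L\,,\qquad\alpha\wedge*\beta=g(\alpha,\beta)\frac{\Omega^n}{n!}\,.
\]
By the second identity and Stokes' theorem, the adjoint of $\del$ is $-*\del*$ plus a term of order zero which is linear in $\del\bar\Theta$. By the first,
\[
-*\del*=-(-1)^{p+1}*_L\del_J*_L=\delta\,.
\]
Conjugating by $\cJ$ gives the statement for $\del_J$, because $\cJ^{-1}\delta\cJ=\delta_J$. It also gives $\cJ^{-1}\square\cJ=[\del_J,\delta_J]=\square$, and on functions $\cJ$ is complex conjugation.
\end{proof}

We now replace the kernel of a Laplacian by a generalized kernel, a device familiar from the theory of complex-valued analytic torsion (see e.g.\ \cite{BH}).

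\begin{theorem}\label{thm:model}
For every $q$ the space $A^{\bullet,q}(M)$ satisfies the hypothesis of Proposition \ref{prop:fitting}, with $\cK=\cK^{\bullet,q}$ finite-dimensional. Hence parts (1) and (2) of Theorem \ref{main:hodge} hold.
\end{theorem}
\begin{proof}
The principal symbols of $\del$ and $\delta$ on $\Lambda^{p,0}\otimes\Lambda^{0,q}$ are those on $\Lambda^{p,0}$ tensored with the identity. By Lemma \ref{lem:adjoint}, $\square$ therefore has the same positive scalar symbol as $\Delta_\del$. By G\aa rding's inequality and elliptic regularity, for $c\gg0$ the operator $\square+c$ has an inverse $T$. This inverse is compact on $L^2$, gains two Sobolev derivatives, and is bijective on smooth forms.

Apply the Riesz--Schauder theorem to $S=1-cT=\square T$. For large $N$ the kernel and the image of $S^N$ do not depend on $N$, the kernel is finite-dimensional, and $L^2=\Ker S^N\oplus\im S^N$. If $S\beta$ is smooth then so is $\beta$, by iterating $\beta=S\beta+cT\beta$. Hence the same statements hold on smooth forms. There $T$ is a bijection commuting with $\square$, so $S^N$ and $\square^N$ have the same kernel and image.
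\end{proof}

\begin{theorem}\label{thm:SL}
The following are equivalent:
\begin{itemize}
\item[(a)] $M$ is an $\SL(n,\HH)$-manifold;
\item[(b)] $\del$ and $\del_J$ vanish on $\cK^{\bullet,0}$;
\item[(c)] $\dim\cK^{1,0}=h^{1,0}_\del$.
\end{itemize}
If they hold and $\Theta$ is holomorphic, then $\cK^{p,0}$ equals each of the four spaces of harmonic forms for $(\cdot,\cdot)_\Theta$.
\end{theorem}
\begin{proof}
Assume (a) and take $\Theta$ holomorphic. By Lemmas \ref{lem:rel} and \ref{lem:adjoint}, $\square=\Delta_\del=\Delta_{\del_J}$ is self-adjoint. Thus $\cK^{\bullet,0}=\Ker\square$ is annihilated by $\del,\del_J$ and their adjoints. This gives (b), and shows that $\cK^{p,0}\subseteq\mathcal H^{p,0}_\sharp$ for each of the four theories. Now $\mathcal H^{p,0}_\sharp$ injects into $H^{p,0}_\sharp(M)$, while $\cK^{p,0}$ surjects onto it by Theorem \ref{thm:model}. So the inclusion is an equality.

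By Theorem \ref{thm:model}, (b) implies (c).

Assume (c). On functions $\square=\Lambda\del_J\del$ is a real elliptic operator of index $0$ without term of order zero. By the strong maximum principle its kernel is $\C$, and its image contains no non-negative function other than $0$. Hence the kernel of its adjoint for the volume form $\Omega^n\wedge\bar\Omega^n$ is spanned by a function $m\geq0$, and $m>0$ by the maximum principle again (this is the argument of \cite{Ga}). It follows that $\cK^{0,0}=\C$ and
\[
\cR^{2n,0}=L^n\cR^{0,0}=\Big\{\alpha\in A^{2n,0}(M):\int_M\alpha\wedge m\bar\Omega^n=0\Big\}\,.
\]
Condition (c) says that $\del$ vanishes on $\cK^{1,0}$. It then vanishes on $\cK^{2n-1,0}=L^{n-1}\cK^{1,0}$, so $\del A^{2n-1,0}(M)\subseteq\cR^{2n,0}$. By Stokes' theorem $\del(m\bar\Omega^n)=0$. Thus $m\,\Omega^n$ is holomorphic, which is (a).
\end{proof}

\section{HKT manifolds from hyperbolic orbifolds}\label{Sec:constr}

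Let $\Hyp$ be hyperbolic $3$-space. Throughout this section and the next we fix:
\begin{itemize}
\item integers $d\geq2$ and $\ell\geq1$;
\item a discrete cocompact subgroup $\Gamma\subset\mathrm{Isom}(\Hyp)$;
\item a homomorphism $\chi\colon\Gamma\to T^\ell=\R^\ell/\Z^\ell$ with torsion-free kernel.
\end{itemize}
Then $\Gamma$ acts freely on $\Hyp\times T^\ell$, and the quotient $B$ is a closed manifold. The basic case is $\ell=1$ and $\chi=0$, where $B$ is the product of a closed hyperbolic $3$-manifold and a circle.

\subsection{Binary forms with quaternionic coefficients}
Put $k=2d-1$. Let $V\cong\HH^{2d}$ be the right $\HH$-vector space of maps
\[
x\colon\C^2\to\HH\,,\qquad x(\zeta)=\sum_{\nu=0}^k\zeta_1^\nu\zeta_2^{k-\nu}x_\nu\,,\qquad x_\nu\in\HH\,,
\]
with the flat hypercomplex structure $Ix=xi$, $Jx=xj$, $K=IJ$. We write $x=P+Qj$, where $P,Q$ are complex binary forms of degree $k$. The coefficients of $P$ and the conjugates of the coefficients of $Q$ are $I$-holomorphic coordinates. Let $|x|$ be the $L^2$-norm of $x$ on the unit sphere of $\C^2$. It is hyperhermitian, and $|x|^2=|P|^2+|Q|^2$.

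The group $G=\SL(2,\C)$ acts faithfully and $\HH$-linearly by $(gx)(\zeta)=x(g^{-1}\zeta)$, and $\SU(2)$ acts by isometries. The $\HH$-linear isometry $(\sigma x)(\zeta)=j\,x(\bar\zeta)$ satisfies $\sigma g\sigma^{-1}=\bar g$ and $\sigma^2=-1$. As $k$ is odd, $-1\in G$ acts as $-\mathrm{id}$. So $\hat G=G\cup\sigma G$ is a group, and $\hat G/\{\pm1\}=\mathrm{Isom}(\Hyp)$.

Define
\[
E:=\{P+Qj: P\text{ and }Q\text{ vanish to order}\geq d\text{ at a common point of }\mathbb{CP}^1\}\,,\qquad U:=V\setminus E\,.
\]
Equivalently, $E=\SU(2)\cdot\{x_0=\dots=x_{d-1}=0\}$. This is a closed cone, invariant under $\hat G$ and under right multiplication by quaternions. The set $U$ is a quaternionic version of the classical set of stable binary forms, and it is the cone over a domain of discontinuity of the kind studied in \cite{GW,KLP}. We prove directly the properties that we need.

Every $g\in G$ can be written as $g=\kappa'a_h\kappa$, with $\kappa,\kappa'\in\SU(2)$, $a_h=\mathrm{diag}(h^{-1/2},h^{1/2})$ and $h=h(g)\in(0,1]$. In these terms the Haar measure and the action are given by
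\begin{equation}\label{eq:cartan}
dg=(h^{-1}-h)^2\,\frac{dh}{h}\,d\kappa\,d\kappa'\leq h^{-3}\,dh\,d\kappa\,d\kappa'\,,\qquad(a_hx)_\nu=h^{\nu-k/2}x_\nu\,.
\end{equation}

\begin{lemma}\label{lem:proper}
For every compact $C\subset U$ there is $c>0$ such that $|gx|\geq c\,h(g)^{-1/2}$ for all $x\in C$ and $g\in G$. Moreover, some compact subset of $U$ meets every orbit of $G\times\R_{>0}$.
\end{lemma}
\begin{proof}
The function $\max_{\nu\leq d-1}|(\kappa x)_\nu|$ is continuous and positive on $\SU(2)\times C$, and $\nu-k/2\leq-1/2$ for $\nu\leq d-1$. So the estimate follows from \eqref{eq:cartan}.

For the second claim we use minimal vectors, as in \cite{KN}. By the estimate, every $G$-orbit in $U$ contains a vector of minimal norm. Hence the compact set
\[
\{x\in V:|x|=1,\ |gx|\geq1\text{ for all }g\in G\}
\]
meets every orbit of $G\times\R_{>0}$ in $U$. It is disjoint from $E$, because for $x\in E$ there is $\kappa$ with $a_h\kappa x\to0$ as $h\to0$.
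\end{proof}

The following estimate is the key to the construction. What matters is that the exponent $3/2$ is smaller than $2$, the exponent of the Newtonian kernel of a quaternionic line.

\begin{lemma}\label{lem:integral}
For $0<\eta\leq1/2$ set $u_\eta(x)=\int_{h(g)\geq\eta}|gx|^{-3/2}\,dg$. As $\eta\to0$, the smooth functions $u_\eta$ converge locally uniformly on $U$ to
\[
u(x):=\int_G|gx|^{-3/2}\,dg\,.
\]
Thus $u$ is positive, continuous, $\hat G$-invariant and homogeneous of degree $-3/2$.
\end{lemma}
\begin{proof}
Fix $x^0=P^0+Q^0j\in U$. The zeros of $F=\gcd(P^0,Q^0)$ have multiplicity at most $d-1$. The forms $P^0/F$ and $Q^0/F$ are coprime. So for generic $\lambda\in\C$ the form $(P^0+\lambda Q^0)/F$ is non-zero, and its zeros are simple and distinct from those of $F$. Fix such a $\lambda$. Since $d\geq2$, all zeros of $P^0+\lambda Q^0$ have multiplicity at most $d-1$.

By continuity of roots there are a compact neighbourhood $C$ of $x^0$ and $\epsilon>0$ with the following property. For $x=P+Qj\in C$, the form $R=P+\lambda Q$ is non-zero, and every ball of chordal radius $\epsilon$ in $\mathbb{CP}^1$ contains at most $d-1$ of its zeros $\xi_1,\dots,\xi_k$, counted with multiplicity. Below, $c$ denotes positive constants independent of $x\in C$ and of $g$.

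Consider a linear form $\alpha\zeta_1+\beta\zeta_2$ with $|\alpha|^2+|\beta|^2=1$. The chordal distance from its zero to $[0:1]$ is $|\beta|$. The coefficient vector of its image under $a_h$ has length
\[
(h|\alpha|^2+h^{-1}|\beta|^2)^{1/2}\geq h^{-1/2}\max(h,|\beta|)\,.
\]
By compactness, the norm of a product of $k$ linear forms is comparable to the product of their norms. Let $g=\kappa'a_h\kappa$, and let $\rho_\nu$ be the distance from $\kappa^{-1}[0:1]$ to $\xi_\nu$. Factoring $R$, we obtain
\[
|gx|\geq c\,|gR|\geq c\,h^{-k/2}\prod_{\nu=1}^k\max(h,\rho_\nu)\,.
\]
List the $\rho_\nu$ in increasing order. Bound the first factor below by $\min_\nu\rho_\nu$, the next $d-2$ factors by $h$, and the remaining ones by $\epsilon$. Since $-k/2+d-2=-3/2$, this gives
\[
|gx|\geq c\,h^{-3/2}\min_\nu\rho_\nu\,,\qquad\text{hence}\qquad|gx|^{-3/2}\leq c^{-1}h^{9/4}\sum_\nu\rho_\nu^{-3/2}\,.
\]
The integral $\int\rho_\nu^{-3/2}d\kappa$ is finite, since $\mathbb{CP}^1$ has real dimension $2$, and it does not depend on $\xi_\nu$. By \eqref{eq:cartan}, on $C$ we have
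\[
0\leq u-u_\eta\leq c^{-1}\int_0^\eta h^{-3/4}\,dh=4c^{-1}\eta^{1/4}\,.
\]
Finally, $u$ is $\hat G$-invariant because $dg$ is invariant under right translations and under $g\mapsto\bar g$.
\end{proof}

\subsection{The compact quotient and its metric}
Let
\[
W=V\times(\HH^d)^{\ell-1}\,,\qquad\cU=U\times(\HH^d\setminus\{0\})^{\ell-1}\,.
\]
The group $\hat G\times\R^\ell$ acts $\HH$-linearly on $W$, preserving $\cU$, by
\[
(g,t)\cdot(x,y_2,\dots,y_\ell)=(e^{t_1}gx,e^{t_2}y_2,\dots,e^{t_\ell}y_\ell)\,.
\]
Writing $[g]$ for the image of $g$ in $\mathrm{Isom}(\Hyp)$, consider the discrete cocompact subgroup
\[
\Pi:=\{(g,t)\in\hat G\times\R^\ell:[g]\in\Gamma,\ t\bmod\Z^\ell=\chi([g])\}\,.
\]
Notice that $\Pi/\{\pm1\}$ acts freely on $\Hyp\times\R^\ell$, with quotient $B$.

\begin{theorem}\label{thm:HKT}
The quotient $M:=\Pi\backslash\cU$ is a compact hypercomplex manifold of real dimension $4d(\ell+1)$ with flat Obata connection, and it admits an HKT metric.
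\end{theorem}
\begin{proof}
\emph{Step 1: the quotient.} Suppose that $z$ and $(g,t)z$ lie in a fixed compact subset of $\cU$. Evaluating $u$ and the $|y_s|$ bounds $t$, and then Lemma \ref{lem:proper} bounds $g$. So $\hat G\times\R^\ell$ acts properly on $\cU$. By the same lemma it acts cocompactly. Both properties pass to $\Pi$.

An element $(g,t)\in\Pi$ with a fixed point has finite order. Hence $t=0$ and $[g]$ is a torsion element of $\Ker\chi$, so $g=\pm1$. Since $-1$ has no fixed point in $U$, the action is free. Thus $M$ is a compact manifold, and it inherits the flat hypercomplex structure of $W$.

\smallskip
\emph{Step 2: a continuous potential.} For a smooth real function $\psi$ and $v\in W$ put
\[
\Delta_v\psi=\sum_{a\in\{1,i,j,ij\}}\mathrm{Hess}\,\psi\,(va,va)\,.
\]
Call $\psi$ \emph{strictly psh} if $\Delta_v\psi>0$ for all $v\neq0$. In that case $\del\del_J\psi$ is q-positive, so it is an HKT form \cite{GP,AV}.

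Let $v\in V$ and $w(x)=|gx|^2$. The four vectors $gva$ are orthogonal and have equal length. Hence $\Delta_vw=8|gv|^2$ and $\sum_a dw(va)^2\leq4w|gv|^2$, and therefore
\[
\Delta_v\big(w^{-3/4}\big)\leq\Big(-6+\frac{21}{4}\Big)w^{-7/4}|gv|^2=-\frac34\,w^{-7/4}|gv|^2\,.
\]
Integrating over $g$, we find
\[
\Delta_v(-\log u_\eta)\geq-\frac{\Delta_vu_\eta}{u_\eta}\geq\frac{3}{4u}\int_{h(g)\geq1/2}|gx|^{-7/2}|gv|^2\,dg\,.
\]
Similarly $\Delta_v\log|y|\geq2|v|^2/|y|^2$ on $\HH^d\setminus\{0\}$. Consider on $\cU$ the functions
\[
\varphi_\eta=-\log u_\eta(x)+\sum_{s=2}^\ell\log|y_s|\,,\qquad\varphi=-\log u(x)+\sum_{s=2}^\ell\log|y_s|\,.
\]
On each compact set $\varphi_\eta\to\varphi$ uniformly, and $\Delta_v\varphi_\eta\geq c|v|^2$ with $c>0$ independent of $\eta$. For $\gamma=(g,t)\in\Pi$ we have $\varphi\circ\gamma=\varphi+\mu(\gamma)$, where $\mu(\gamma)=\frac32t_1+t_2+\dots+t_\ell$.

\smallskip
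\emph{Step 3: smoothing.} We only know that $\varphi$ is continuous, so we apply Richberg's patching argument (see \cite[Chapter I, \S5.E]{De}). Choose a compact set $C\subset\cU$ meeting every $\Pi$-orbit, an open set $D$ with $C\subset D\Subset\cU$, and $\beta\in C^\infty_c(D)$ equal to $1$ on $C$. We take them invariant under right multiplication by unit quaternions. Fix $\epsilon>0$ so small that $\varphi_\eta+4\epsilon\beta$ is strictly psh on $D$ for all $\eta$. Then fix $\eta$ such that $|\varphi_\eta-\varphi|<\epsilon$ on $\bar D$. Set
\[
\psi_\gamma=(\varphi_\eta+4\epsilon\beta)\circ\gamma-\mu(\gamma)\quad\text{on }\gamma^{-1}D\,,\qquad\gamma\in\Pi\,.
\]
The sets $\gamma^{-1}D$ form a locally finite cover of $\cU$. At every point some $\psi_\gamma$ exceeds $\varphi+3\epsilon$, whereas $\psi_\gamma<\varphi+\epsilon$ near the boundary of $\gamma^{-1}D$.

Let $\max_\epsilon$ be the regularized maximum \cite[Lemma I.5.18]{De}. It is smooth, symmetric, convex and non-decreasing, and it commutes with adding a constant to all entries. It is unchanged on deleting an entry which is at least $2\epsilon$ below another one. Hence
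\[
\psi(z):=\max\nolimits_\epsilon\big(\psi_\gamma(z):\gamma z\in D\big)
\]
is smooth on $\cU$, and $\psi\circ\gamma=\psi+\mu(\gamma)$. By convexity, $\Delta_v\psi$ is at least a convex combination of the $\Delta_v\psi_\gamma$, so $\psi$ is strictly psh. The HKT form $\Omega=\del\del_J\psi$ is $\Pi$-invariant and descends to $M$.
\end{proof}

\begin{rem}
The use of an averaged power of the norm is inspired by Nayatani's metrics on Kleinian manifolds \cite{Na}, whose scalar curvature is positive when the critical exponent is small.
\end{rem}

\section{Non-formality of HKT manifolds}\label{Sec:form}

We keep the notation of Section \ref{Sec:constr}. Our aim is the following comparison.

\begin{theorem}\label{thm:cohomology}
There is a smooth map $f\colon M\to B$ such that
\[
(A^\bullet(B;\C),\mathrm d)\longrightarrow(A^{\bullet,0}(M),\del)\,,\qquad\alpha\longmapsto(f^*\alpha)^{\bullet,0}\,,
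\]
is a $(2d-3)$-quasi-isomorphism of DGAs.
\end{theorem}

We extend cohomology classes across $W\setminus\cU$ and then pass to group cohomology. The same scheme is used for quotients of domains in flag varieties in \cite{MO,DS}. We need three lemmas.

\begin{lemma}\label{lem:local}
Let $c\geq2$ and let $X\subset\C^N$ be an analytic subset of codimension at least $c$. Let $Z\subseteq X$ be a closed set of zero $(2N-2c)$-dimensional Hausdorff measure. Then the local cohomology groups $H^s_Z(\C^N,\cO)$ vanish for $s\leq c$.
\end{lemma}
\begin{proof}
Scheja's theorem \cite{Sc} says that the local cohomology sheaves $\underline H^s_X(\cO)$ of an analytic set $X$ vanish for $s<\operatorname{codim}X$. For a closed set $Z'\subseteq X$, the spectral sequence $H^a_{Z'}(\C^N,\underline H^b_X(\cO))\Rightarrow H^{a+b}_{Z'}(\C^N,\cO)$ then shows that $H^s_{Z'}(\C^N,\cO)=0$ for $s<c$. It also identifies $H^c_{Z'}(\C^N,\cO)$ with the space of sections of $\underline H^c_X(\cO)$ supported in $Z'$.

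Let $\tau$ be such a section supported in $Z$. Let $X'$ be the union of the singular locus of $X$ and its components of codimension greater than $c$. Near a point of $X\setminus X'$ choose coordinates $(z',z'')$ on a polydisc in which $X=\{z'=0\}$. By the standard \v Cech computation, $\tau$ is given there by a unique Laurent series $\sum_{\nu\in\Z_{>0}^c}\tau_\nu(z'')(z')^{-\nu}$ with holomorphic coefficients. The $\tau_\nu$ vanish on the dense open complement of $Z$, hence identically. So $\tau$ is supported in $X'$, that is, $\tau\in H^c_{X'}(\C^N,\cO)$. This group is zero, because $X'$ is analytic of codimension greater than $c$.
\end{proof}

\begin{lemma}\label{lem:hartogs}
We have $\cO(\cU)=\cO(W)$, and $H^s(\cU,\cO)=0$ for $1\leq s\leq2d-3$.
\end{lemma}
\begin{proof}
The complex binary forms of degree $k$ with a zero of order at least $d$ are the products of the $d$-th power of a linear form and a form of degree $d-1$. They form an algebraic cone $\mathcal N\subset\C^{2d}$ of dimension $d+1$, which is stable under conjugation of coefficients. So $\{P+Qj:P,Q\in\mathcal N\}$ is an $I$-analytic subset of $V$ of codimension $c=2d-2$, and it contains $E$. On the other hand, $E$ is a smooth image of a real vector bundle of rank $4d$ over $\mathbb{CP}^1$. Its real codimension is thus at least $4d-2>2c$. The subspaces $\{y_s=0\}$ have complex codimension $2d>c$.

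Hence Lemma \ref{lem:local} applies to $Z=W\setminus\cU$. By the exact sequence of local cohomology, $H^s(W,\cO)\to H^s(\cU,\cO)$ is bijective for $s\leq c-1$.
\end{proof}

In particular $\cU$, and therefore $M$, is connected.

\begin{lemma}\label{lem:group}
The inclusion of the constants induces an isomorphism $H^\bullet(\Pi,\C)\cong H^\bullet(\Pi,\cO(W))$.
\end{lemma}
\begin{proof}
As a $\Pi$-module $\cO(W)=\C\oplus\cO_0$, where $\cO_0$ consists of the entire functions vanishing at the origin. The central element $\gamma_0=(1,(1,\dots,1))\in\Pi$ acts on $W$ as multiplication by $e$. Thus $\gamma_0^*-1$ multiplies the homogeneous Taylor component of degree $\nu$ by $e^\nu-1$, and so it is an automorphism of the module $\cO_0$. A central element acts trivially on group cohomology. Hence $\gamma_0^*-1$ is both zero and invertible on $H^\bullet(\Pi,\cO_0)$, which must vanish.
\end{proof}

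\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
The bundle $\Pi\backslash(\cU\times\Hyp\times\R^\ell)\to M$ has contractible fibres, so it has a smooth section. This is a $\Pi$-equivariant map $\cU\to\Hyp\times\R^\ell$, and we let $f\colon M\to B$ be the induced map. Since $B$ is aspherical, $H^\bullet(B,\C)=H^\bullet(\Pi/\{\pm1\},\C)=H^\bullet(\Pi,\C)$.

Consider the Cartan--Leray spectral sequences $H^a(\Pi,H^b(\cU,\mathcal F))\Rightarrow H^{a+b}(M,\mathcal F)$ for $\mathcal F=\C$ and $\mathcal F=\cO$. By naturality of the edge maps, the composition
\[
H^p(B,\C)\xrightarrow{\ f^*\ }H^p(M,\C)\longrightarrow H^p(M,\cO)
\]
coincides with
\[
H^p(\Pi,\C)\longrightarrow H^p(\Pi,\cO(\cU))\longrightarrow H^p(M,\cO)\,.
\]
Here the first arrow is bijective by Lemmas \ref{lem:hartogs} and \ref{lem:group}. By Lemma \ref{lem:hartogs}, the second is bijective for $p\leq2d-3$ and injective for $p=2d-2$. On forms, $H^p(M,\C)\to H^p(M,\cO)$ is induced by the projection onto $(A^{0,\bullet}(M),\bar\del)$, which is a morphism of DGAs. Complex conjugation gives the statement.
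\end{proof}

We now choose $\Gamma$.

\begin{cor}\label{cor:3mfd}
Part (1) of Theorem \ref{main:real} holds.
\end{cor}
\begin{proof}
Myers \cite{My} proved that every closed oriented $3$-manifold $Y$ is homology cobordant to a closed hyperbolic one, say $Y'=\Gamma\backslash\Hyp$. Restriction of forms from the cobordism to either end is a quasi-isomorphism. So the de Rham algebras of $Y\times S^1$ and $B=Y'\times S^1$ are equivalent. Apply Theorems \ref{thm:HKT} and \ref{thm:cohomology} with $\ell=1$ and $\chi=0$.
\end{proof}

\begin{cor}\label{cor:massey}
For every $n\geq4$ there are a compact HKT manifold of real dimension $4n$ and classes $\mathfrak a,\mathfrak b\in H^{1,0}_\del$ such that $\langle\mathfrak a,\mathfrak b,\mathfrak b\rangle$ is defined and is non-zero modulo $H^{1,0}_\del\cup H^{1,0}_\del$.
\end{cor}
\begin{proof}
Let $Y$ be the Heisenberg nilmanifold, with invariant coframe $e^1,e^2,e^3$ satisfying $\mathrm de^1=\mathrm de^2=0$ and $\mathrm de^3=e^{12}$. Let $e^4$ be the angular form of $S^1$. On $Y\times S^1$ the products of classes of degree one span $\langle[e^{14}],[e^{24}]\rangle$. The Massey product $\langle[e^1],[e^2],[e^2]\rangle$ is represented by $[e^3\wedge e^2]$, which is not in this span.

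This property is preserved by equivalences and by pushing forward along a $1$-quasi-isomorphism. So Corollary \ref{cor:3mfd} with $d=2$ gives an example $M$ with $n=4$. For $n>4$ take the product of $M$ with a flat hyperk\"ahler torus and pull the classes back. Restriction to $M\times\{\mathrm{pt}\}$ shows that their Massey product is still non-zero.
\end{proof}

Since the Massey products of a formal DGA vanish, this proves Corollary \ref{main:massey}.

\begin{cor}\label{cor:groups}
Part (2) of Theorem \ref{main:real} holds.
\end{cor}
\begin{proof}
Let $\Gamma_{12}$ be the group generated by the reflections in the faces of a right-angled hyperbolic dodecahedron. Panov and Petrunin \cite[Theorem 1.4]{PP} proved that, for every finitely presented group $\Xi$, there is a subgroup $\Gamma\subset\Gamma_{12}$ of finite index such that the space $X=\Gamma\backslash\Hyp$ has fundamental group $\Xi$.

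Colour the faces with four colours so that adjacent faces have different colours. Send the corresponding reflections to $\epsilon_1,\epsilon_2,\epsilon_3$ and $\epsilon_1+\epsilon_2+\epsilon_3$, where the $\epsilon_s$ form a basis of the $2$-torsion subgroup $T^3[2]\subset T^3$. This defines $\chi\colon\Gamma_{12}\to T^3[2]$. Any three of the four vectors are independent, so $\chi$ is injective on the stabilizers of the vertices. Every torsion element is conjugate into such a stabilizer, so $\Ker\chi$ is torsion-free. Restrict $\chi$ to $\Gamma$ and take $d=2$, $\ell=3$. Then $M$ has real dimension $32$.

Let $Y'=(\Gamma\cap\Ker\chi)\backslash\Hyp$ and $F=\chi(\Gamma)$. The map $B\to X\times T^3$, $[z,t]\mapsto([z],2t)$, is the projection
\[
(Y'\times T^3)/F\longrightarrow(Y'\times T^3)/(F\times T^3[2])\,.
\]
The complex cohomology of a quotient by a finite group is the invariant part, and translations of $T^3$ act trivially on cohomology. So this map is an isomorphism on complex cohomology. The $1$-minimal model is invariant under $1$-quasi-isomorphisms, and for a space it depends only on the fundamental group \cite{Su}. Since $\pi_1(X\times T^3)=\Xi\times\Z^3$, Theorem \ref{thm:cohomology} concludes the proof.
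\end{proof}

Finally, we use the finite-dimensional complex of Theorem \ref{main:hodge} to measure how far apart the four cohomologies are on these manifolds.

\begin{prop}\label{prop:numbers}
Let $M$ be as in Theorem \ref{thm:HKT}, and let $b_p=\dim H^p(B,\C)$. For $1\leq p\leq2d-4$,
\[
h^{p,0}_\del=h^{p,0}_{\del_J}=b_p\,,\qquad h^{p,0}_{\mathrm A}=(p+1)\,b_p\,,\qquad h^{p,0}_{\mathrm{BC}}=(p-1)\,b_{p-1}\,.
\]
\end{prop}
\begin{proof}
Right multiplication $r_s$ by $e^{is}$ defines an $I$-holomorphic circle action on $M$. Say that $\alpha\in A^{p,0}(M)$ has \emph{biweight} $(a,b)\in(\frac12\Z)^2$ if $a+b=p$ and $r_s^*\alpha=e^{2ibs}\alpha$. In linear holomorphic coordinates on $W$ we have $r_s(z)=e^{is}z$ and
\[
\del_J=\sum_\nu J^{-1}\mathrm d\bar z_\nu\wedge\frac{\del}{\del\bar z_\nu}\,,
\]
where the $J^{-1}\mathrm d\bar z_\nu$ are constant $(1,0)$-forms. So $\del$ has biweight $(1,0)$ and $\del_J$ has biweight $(0,1)$. The same coordinates show that $\cJ$ exchanges the biweights $(a,b)$ and $(b,a)$. The potential $\psi$ is $r_s$-invariant, so $\Omega$ has biweight $(1,1)$, and $\square$ commutes with $r_s^*$. Therefore $\cK^{\bullet,0}$ is a finite-dimensional double complex, and by Theorem \ref{thm:model} it computes the four cohomologies.

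By Theorem \ref{thm:cohomology}, for $\nu\leq2d-3$ every class in $H^{\nu,0}_\del(M)$ comes from de Rham cohomology, on which the circle acts trivially. Thus $H^{\nu,0}_\del(M)$ has dimension $b_\nu$ and biweight $(\nu,0)$. Applying $\cJ$, we see that $H^{\nu,0}_{\del_J}(M)$ has dimension $b_\nu$ and biweight $(0,\nu)$.

A finite-dimensional double complex is a direct sum of squares and zigzags \cite{St}, and squares contribute to none of the cohomologies. A zigzag which meets a degree $p\leq2d-4$ lies in degrees at most $2d-3$. If it had even length, it would carry two $\del$-classes with different values of $b$, or two $\del_J$-classes with different values of $a$. We have just excluded this. So it has odd length, and it carries one $\del$-class and one $\del_J$-class, of biweights $(\nu,0)$ and $(0,\nu)$ for some $\nu$.

Such a zigzag has $\nu+1$ generators in degree $\nu$, whose images span a space of dimension $\nu$ in degree $\nu+1$, and it occurs $b_\nu$ times. For $\nu\geq1$ it contributes $\nu+1$ to $h^{\nu,0}_{\mathrm A}$, $\nu$ to $h^{\nu+1,0}_{\mathrm{BC}}$, and nothing else to these two cohomologies. For $\nu=0$ it contributes only in degree $0$. The formulas follow.
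\end{proof}

\begin{rem}
Our examples have trivial restricted Obata holonomy. So in the formality theorem for HKT $\SL(n,\HH)$-manifolds of \cite{GT} the holonomy group cannot be replaced by its identity component. We do not know whether non-formal compact HKT manifolds exist in real dimension $8$ or $12$, nor whether the morphism of Theorem \ref{thm:cohomology} is a quasi-isomorphism in all degrees.
\end{rem}

\end{document}
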